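\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\def\bM{\mathbb{M}}
\def\bP{\mathbb{P}}
\def\bC{\mathbb{C}}
\def\cD{\mathcal{D}}
\def\cB{\mathcal{B}}
\def\<{\langle}
\def\>{\rangle}
\def\Tr{\mathrm{Tr}\,}
\def\Re{\mathrm{Re}\,}
\def\eps{\varepsilon}

\title{Geodesics of monotone metrics:\\ uniqueness, reversibility and the Bures exception}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be any standard operator monotone function. For the monotone metric of $f$ we prove
that two positive definite matrices, or two faithful states, are joined by exactly one
geodesic, and that it is the shortest curve. We then show that each of the following
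properties holds if and only if the metric is not the Bures metric: shortest curves are
unique between arbitrary, possibly singular, states; and every channel preserving the
distance of two faithful states is reversible on them.
\end{abstract}

\section*{Introduction}

The Riemannian metrics on density matrices that contract under quantum channels were
classified by Petz \cite{Pe1}. They are indexed by operator monotone functions, and they
include the Bures, Wigner--Yanase, Kubo--Mori and right logarithmic derivative (RLD)
metrics. Lesniewski and Ruskai \cite{LR} introduced their geodesic distances as measures of
distinguishability. The shortest curves are known explicitly for the Bures metric \cite{Uh}
and the Wigner--Yanase metric \cite{GI}. Hiai and Petz \cite{HP1} found a shortest curve for
every monotone metric when the end points commute, and Jen\v cov\'a \cite{Je1} bounded the
distance from above in general. The most basic question has, to our knowledge, remained open:
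for a general monotone metric, are two non-commuting states joined by a shortest geodesic,
and is it unique? The standard theorems do not apply, since the metrics are incomplete and
can have positive curvature. For the related transport metrics on graphs, a shortest curve
between interior points can indeed run into the boundary \cite{GLM}.

In this paper we answer the question for all monotone metrics in all finite dimensions.
Section 1 collects the definitions and the known cases. In Section 2 we show that geodesics
between positive definite matrices exist, are unique and minimize length
(Theorem \ref{T-2.1}). Section 3 allows singular end points. There the Bures metric is known
to have many shortest curves \cite{TP}, and we prove that it is the only monotone metric
that does (Theorem \ref{T-3.1}). In Section 4 we prove an analogue of Petz's reversibility
theorem \cite{Pe2}: preservation of the distance between two faithful states implies
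reversibility, again with the Bures metric as the only exception (Theorem \ref{T-4.1}).
Preservation of the metric itself was known to imply reversibility when the measure
representing $f$ has sufficiently large support \cite{Je2,GLMR}. Our theorem also covers
finitely supported measures, such as that of the RLD metric, for which the corresponding
statement about the metric is false.

Two ideas are borrowed. Treating the energy of a curve as a convex functional with a
Hamilton--Jacobi dual goes back to Benamou and Brenier \cite{BB}. Decomposing a monotone
metric into elementary ones and completing the square is the method of \cite{LR}. We keep
the remainder in that computation. It vanishes exactly on the solutions of a linear
differential equation, and the three theorems come from a study of this equation.

\section{Definitions and preliminaries}

We write $\bM_n$, $\bM_n^+$ and $\bP_n$ for the sets of all, of positive semidefinite and of
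positive definite $n\times n$ matrices. The elements of trace one in $\bP_n$ and in
$\bM_n^+$ form $\cD_n$ and $\overline{\cD}_n$. We use $\<X,Y\>:=\Tr X^*Y$ with its norm
$\|\cdot\|_2$, the operator norm $\|\cdot\|$, and $\Re X:=(X+X^*)/2$. A {\it channel} is a
completely positive trace-preserving map.

\subsection{Monotone metrics}

Throughout, $f$ is a {\it standard} operator monotone function on $(0,\infty)$, that is,
$f(1)=1$ and $f(s)=sf(1/s)$. Let $L_A$, $R_A$ denote left and right multiplication by $A$.
The monotone metric of $f$ is the quadratic form
$$
g_A(H):=\<H,J_A^{-1}H\>,\qquad J_A:=f(L_AR_A^{-1})R_A,
$$
where $A\in\bP_n$ and $H=H^*$. It is jointly convex in $(A,H)$; see \cite[Theorem 2.1]{HP2},
where this property is shown to characterize operator monotonicity.

The {\it energy} of an absolutely continuous curve $\sigma:[0,1]\to\bP_n$ is
$E(\sigma):=\int_0^1g_\sigma(\dot\sigma)\,dt$. The distance $\delta(A,B)$ is the square root
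of the infimum of $E$ over curves from $A$ to $B$. Using only curves in $\cD_n$ gives a
distance $d$ on $\cD_n$. A {\it geodesic} is a solution of the Euler--Lagrange equation of
$E$. A {\it shortest curve} from $A$ to $B$ is a curve $\gamma$ with these end points and
$\delta(\gamma(s),\gamma(t))=|s-t|\,\delta(A,B)$ for all $s,t\in[0,1]$, and similarly for
$d$. In $\bP_n$ the shortest curves are the minimizers of $E$, and they are geodesics.

By the integral representation of operator monotone functions \cite{KA,LR}, there is a
probability measure $m$ on $[-1,1]$, invariant under $x\mapsto-x$, such that
\begin{equation}\label{F-1.1}
J_A^{-1}=\int J_{A,x}^{-1}\,dm(x),\qquad
J_{A,x}K:={1+x\over2}\,KA+{1-x\over2}\,AK.
\end{equation}
The map $J_{A,x}$ makes sense for every Hermitian $A$ and is linear in $A$. For $A\ge0$ we
have $0\le J_{A,x}\le\|A\|$. The Neumann series of $J_{A,x}^{-1}$ around a point of $\bP_n$
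converges uniformly in $x$, so the metric is real analytic.

\subsection{Known cases}

The Bures metric is given by $f(s)=(1+s)/2$, equivalently by $m(\{0\})=1$. Its distance is
\cite{Uh}
\begin{align}
\delta(A,B)&=2\min\{\|V-W\|_2:VV^*=A,\ WW^*=B\}\nonumber\\
&=2\bigl(\Tr A+\Tr B-2\,\Tr(A^{1/2}BA^{1/2})^{1/2}\bigr)^{1/2}.\label{F-1.2}
\end{align}
The RLD metric $g_A(H)=\Tr HA^{-1}H$ corresponds to $m(\{\pm1\})=1/2$.

The curve $((1-t)A^{1/2}+tB^{1/2})^2$ is shortest for the Wigner--Yanase metric \cite{GI}.
It is shortest for every $f$ when $AB=BA$ \cite[Theorem 4.8]{HP1}; see also \cite{CDDV}.
For the Kubo--Mori metric on $\cD_2$, uniqueness of geodesics was argued from negative
curvature in \cite{SRSS}.

\subsection{The remainder identity}

For $K\in\bM_n$ put
$$
Q_x(K):={1+x\over2}\,K^*K+{1-x\over2}\,KK^*,
\qquad\mbox{so that}\quad\<K,J_{A,x}K\>=\Tr A\,Q_x(K).
$$
For an $m$-square-integrable family $K=(K_x)$ of matrices put
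$$
P(K):=\int\Re K_x\,dm(x),\qquad Q(K):=\int Q_x(K_x)\,dm(x)\ge0.
$$

\begin{lemma}\label{L-1.1}
Let $A\in\bP_n$ and $H=H^*$, and let $K=(K_x)$ be as above.
\begin{itemize}
\item[\rm(a)] We have $g_A(H)=2\,\Tr HP(K)-\Tr AQ(K)+r(A,H;K)$, where
$$
r(A,H;K):=\int\bigl\<H-J_{A,x}K_x,\,J_{A,x}^{-1}(H-J_{A,x}K_x)\bigr\>\,dm(x)\ge0.
$$
\item[\rm(b)] If $0\le C\le A$ and $H=J_{C,x}K_x$ for almost every $x$, then
$g_A(H)\le\Tr CQ(K)$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), expand the integrand and use \eqref{F-1.1}. For (b), $0\le J_{C,x}\le J_{A,x}$
implies $J_{C,x}J_{A,x}^{-1}J_{C,x}\le J_{C,x}$.
\end{proof}

Given $x$ and $K=S+iT$ with $S,T$ Hermitian, set
\begin{equation}\label{F-1.3}
G:=\tfrac12(S+ixT),\qquad N:=xS+iT.
\end{equation}
For Hermitian $X$ we have $J_{X,x}K=(GX+XG^*)+\frac12(NX-XN^*)$. The first term is Hermitian
and the second is skew-Hermitian. Hence, for Hermitian $H$,
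\begin{equation}\label{F-1.4}
H=J_{X,x}K\iff H=GX+XG^*\ \mbox{ and }\ NX=XN^*.
\end{equation}

\subsection{Reduction from states to the cone}

Write $A=a^2\sigma$ with $a>0$ and $\sigma\in\cD_n$. Since $J_\sigma^{-1}\sigma=I$, we have
$g_A(\dot A)=4\dot a^2+a^2g_\sigma(\dot\sigma)$. So $\bP_n$ is the Euclidean cone, with
radial coordinate $2a$, over $(\cD_n,d/2)$.

Joint convexity and homogeneity make $g$ subadditive in $(A,H)$. Applying this to the curve
$(1-t)^2A+t^2B$ gives $\delta(A,B)^2\le4(\Tr A+\Tr B)$. The distance formula for cones
\cite[Section 3.6]{BBI} then yields $d\le\pi$ and
\begin{equation}\label{F-1.5}
\delta(a^2\sigma,b^2\tau)^2=4\bigl(a^2+b^2-2ab\cos\tfrac12d(\sigma,\tau)\bigr).
\end{equation}
We use one further standard fact about the cone over a length space \cite[Section 3.6]{BBI}.
Up to parametrization, radial projection is a bijection from the shortest curves of the cone
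between two points of the base onto the shortest curves of the base between them, provided
their angular distance is less than $\pi$. In the Riemannian case the same holds for
geodesics of angular length less than $\pi$.

\section{Geodesics between positive definite matrices}

\begin{thm}\label{T-2.1}
The following hold for every $f$ and every $n$.
\begin{itemize}
\item[\rm(a)] Every geodesic $\rho:[0,1]\to\bP_n$ is the only shortest curve between its end
points, and it has no conjugate points.
\item[\rm(b)] If $\rho$ is a geodesic from $A$ to $B$, then $\log\det\rho(t)$ is concave and
$$
\Tr\rho(t)=(1-t)\Tr A+t\,\Tr B-\tfrac14t(1-t)\,\delta(A,B)^2.
$$
\item[\rm(c)] Any $A,B\in\bP_n$ are joined by exactly one geodesic. The exponential map at
each point is a real analytic diffeomorphism from its domain onto $\bP_n$, and $\delta^2$
is real analytic on $\bP_n\times\bP_n$.
\end{itemize}
\end{thm}

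To a smooth curve $\rho$ in $\bP_n$ we attach
\begin{equation}\label{F-2.1}
K_x(t):=J_{\rho(t),x}^{-1}\dot\rho(t),\qquad P(t):=P(K(t)),\qquad Q(t):=Q(K(t)).
\end{equation}
Then $K_{-x}=K_x^*$ and $g_\rho(\dot\rho)=\Tr\dot\rho P=\Tr\rho Q$. At $(\rho,\dot\rho)$ the
gradients of $g_A(H)$ in $H$ and in $A$ are $2P$ and $-Q$. So $\rho$ is a geodesic if and
only if
\begin{equation}\label{F-2.2}
2\dot P+Q=0.
\end{equation}

\medskip\noindent{\it Proof of {\rm(a)}.}\enspace
Let $\sigma$ be any absolutely continuous curve in $\bP_n$, and let $K,P,Q$ be attached to
the geodesic $\rho$. By Lemma \ref{L-1.1}\,(a) and \eqref{F-2.2},
$$
g_\sigma(\dot\sigma)=2{d\over dt}\Tr\sigma P+r(\sigma,\dot\sigma;K).
$$
The remainder vanishes for $\sigma=\rho$. Hence, if $\sigma$ and $\rho$ have the same end
points,
\begin{equation}\label{F-2.3}
E(\sigma)=E(\rho)+\int_0^1r(\sigma,\dot\sigma;K)\,dt.
\end{equation}
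Thus $\rho$ is shortest. If $\sigma$ is also shortest, then for some $x$ we have
$\dot\sigma=J_{\sigma,x}K_x$ for almost every $t$. This is a linear equation for $\sigma$
with continuous coefficients. It is also satisfied by $\rho$, so $\sigma=\rho$.

Next let $Y$ be a Jacobi field along $\rho$ with $Y(0)=Y(1)=0$. Then
$E(\rho+\eps Y)=E(\rho)+o(\eps^2)$. By \eqref{F-2.3} the coefficient of $\eps^2$ is
$$
\int_0^1\!\!\int\bigl\<\dot Y-J_{Y,x}K_x,\,J_{\rho,x}^{-1}(\dot Y-J_{Y,x}K_x)\bigr\>\,dm(x)\,dt.
$$
So $\dot Y=J_{Y,x}K_x$ for some $x$, and $Y=0$. The same argument applies to every subarc.
\qed

\medskip\noindent{\it Proof of {\rm(b)}.}\enspace
From $\dot\rho=J_{\rho,x}K_x$ we get $\Tr\rho^{-1}\dot\rho=\Tr K_x$ and
$\Tr\dot\rho=\Tr\rho K_x$ for every $x$. Therefore $u:=\Tr P$ is the derivative of
$\log\det\rho$, and \eqref{F-2.2} gives
\begin{equation}\label{F-2.4}
\dot u=-{1\over2}\int\|K_x\|_2^2\,dm(x)\le-{u^2\over2n}.
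\end{equation}
This proves concavity. Moreover,
$$
{d^2\over dt^2}\Tr\rho={d\over dt}\Tr\rho P=\Tr\dot\rho P-\tfrac12\Tr\rho Q
=\tfrac12g_\rho(\dot\rho).
$$
By (a), the constant $g_\rho(\dot\rho)$ equals $\delta(A,B)^2$.\qed

\medskip\noindent{\it Proof of {\rm(c)}.}\enspace
The initial data $(A,H)$ whose geodesic exists on $[0,1]$ form an open set. On this set the
map $(A,H)\mapsto(A,\exp_AH)$ is real analytic. By (a) it is injective and a local
diffeomorphism. So its image is open in the connected set $\bP_n\times\bP_n$, and it remains
to show that the image is closed.

Let $\rho_k$ be geodesics whose end points converge to $A,B\in\bP_n$. By (b),
$\Tr\rho_k(t)$ is bounded above and $\det\rho_k(t)$ is bounded away from zero, uniformly in
$k$ and $t$. So all $\rho_k$ lie in one compact subset of $\bP_n$. Their speeds are the
distances of their end points, which are bounded. Hence a subsequence of the initial data
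converges. The geodesic with the limiting data cannot leave the compact set before time
$1$, so it exists on $[0,1]$ and joins $A$ to $B$.

Finally, $\delta(A,B)^2=g_A(\exp_A^{-1}B)$ is real analytic.\qed

\begin{cor}\label{C-2.2}
Any two points of $\cD_n$ are joined by exactly one geodesic of $\cD_n$, and it is the
shortest curve.
\end{cor}

\begin{proof}
By Section 1.4 and Theorem \ref{T-2.1}, every geodesic of $\cD_n$ of length less than $2\pi$
is shortest, so its length is at most $\pi$. Passing to subarcs, we see that no geodesic is
longer than $\pi$. The assertion now follows from Theorem \ref{T-2.1}\,(c) by radial
projection.
\end{proof}

The proof of (a) also gives a dual formula for the distance.

\begin{cor}\label{C-2.3}
For $A,B\in\bP_n$,
$$
\delta(A,B)^2=2\max\bigl\{\Tr BP(K(1))-\Tr AP(K(0))\bigr\},
$$
where the maximum is over all $C^1$ paths $K$ in $L^2(m;\bM_n)$ satisfying
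$2{d\over dt}P(K)+Q(K)\le0$.
\end{cor}

\begin{proof}
For such $K$, Lemma \ref{L-1.1}\,(a) gives
$g_\sigma(\dot\sigma)\ge2{d\over dt}\Tr\sigma P(K)$ along every curve $\sigma$. Equality holds
when $\sigma$ is the geodesic from $A$ to $B$ and $K$ is attached to it.
\end{proof}

\section{Shortest curves between singular matrices}

We first identify the completion of $(\bP_n,\delta)$. Let $A>0$ and $C\ge0$. Lemma
\ref{L-1.1}\,(b), applied along $A+t^2C$ with $K_x=2I/t$, gives
$\delta(A,A+C)^2\le4\,\Tr C$. Passing through $A+\|A-B\|I$, we obtain
$$
\delta(A,B)\le5\sqrt{n\|A-B\|},\qquad A,B\in\bP_n.
$$
In the other direction, $\|H\|_2^2\le\|A\|\,g_A(H)$ and Theorem \ref{T-2.1}\,(b) give
$$
\|A-B\|_2\le\max\{\Tr A,\Tr B\}^{1/2}\,\delta(A,B).
$$
Also, $\delta$-bounded sets have bounded trace by \eqref{F-1.5}.

So $\delta$ extends continuously to a metric on $\bM_n^+$, and this is the completion.
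Likewise $(\overline{\cD}_n,d)$ is the completion of $(\cD_n,d)$, and \eqref{F-1.5} remains
valid. Shortest curves exist between any $A,B\in\bM_n^+$: by the Arzel\`a--Ascoli theorem,
the geodesics from $A+I/k$ to $B+I/k$ have a uniformly convergent subsequence.

\begin{thm}\label{T-3.1}
The following conditions are equivalent:
\begin{itemize}
\item[\rm(i)] $f(s)\not\equiv(1+s)/2$, i.e., the metric is not the Bures metric;
\item[\rm(ii)] for every $n$, any two points of $\bM_n^+$ are joined by exactly one shortest
curve;
\item[\rm(iii)] for every $n$, any two points of $\overline{\cD}_n$ are joined by exactly
one shortest curve.
\end{itemize}
\end{thm}

At singular end points the coefficients of the linear equation of Section 2 can blow up, so
uniqueness for the initial value problem is no longer available. The next lemma replaces
it. Here $\sigma^\dagger$ denotes the Moore--Penrose inverse.

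\begin{lemma}\label{L-3.2}
Let $x\in[-1,1]$, and let $K:(0,1)\to\bM_n$ be locally integrable. Let
$\sigma_1,\sigma_2:(0,1)\to\bM_n^+$ be locally absolutely continuous solutions of
$\dot\sigma=J_{\sigma,x}K$. Put
$$
\sigma:=\tfrac12(\sigma_1+\sigma_2),\qquad D:=\tfrac12(\sigma_1-\sigma_2),\qquad
X:=D\sigma^\dagger D.
$$
\begin{itemize}
\item[\rm(a)] $X$ solves the same equation and $0\le X\le\sigma$. Moreover, $X(t)=0$ only if
$D(t)=0$.
\item[\rm(b)] If $x\ne0$, there is a constant $c$ such that $\Tr X(t)\le c\|D(t)\|_2$ for all
$t\in(0,1)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Define $G(t)$ and $N(t)$ by \eqref{F-1.3}. We may assume $\sigma(1/2)\ne0$, since
otherwise all the curves vanish. Write $\sigma(1/2)=V_0V_0^*$ with $V_0$ an injective
$n\times p$ matrix. Since $-\sigma\le D\le\sigma$, we have $D(1/2)=V_0ZV_0^*$ with $Z=Z^*$
and $\|Z\|\le1$.

Let $\dot V=GV$ and $V(1/2)=V_0$. Then $V(t)$ is injective. By \eqref{F-1.4} and the
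identity $V^*(VV^*)^\dagger V=I$,
$$
\sigma=VV^*,\qquad D=VZV^*,\qquad X=VZ^2V^*.
$$
This gives $0\le X\le\sigma$, the last assertion of (a), and $\dot X=GX+XG^*$.

Put $\Gamma:=V^*V$. The relation $N\sigma=\sigma N^*$ shows that $NV=VC$ with the locally
integrable function $C:=V^*N^*V\Gamma^{-1}$, and then that $C=C^*$. The relation $ND=DN^*$
shows that $CZ=ZC$. Hence $NX=VCZ^2V^*=XN^*$, and (a) follows from \eqref{F-1.4}.

(b) For $x\ne0$ we have $G+G^*=(N+N^*)/2x$. Therefore
$$
\dot\Gamma=V^*(G+G^*)V={1\over2x}(\Gamma C+C\Gamma).
$$
So $\Gamma=h^*\Gamma_0h$, where $\Gamma_0:=\Gamma(1/2)>0$, $\dot h=hC/2x$ and $h(1/2)=I$.
The matrix $h(t)$ commutes with $Z$ because every $C(t)$ does. With $Y:=hZh^*$ we obtain
\begin{align*}
\|D\|_2^2&=\Tr Z\Gamma Z\Gamma=\Tr Y\Gamma_0Y\Gamma_0\ge\|\Gamma_0^{-1}\|^{-2}\|Y\|_2^2,\\
\Tr X&=\Tr Z^2\Gamma=\Tr ZY\Gamma_0\le\|\Gamma_0Z\|_2\|Y\|_2.
\end{align*}
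This proves (b).
\end{proof}

\noindent{\it Proof of Theorem \ref{T-3.1}.}\enspace
(i) $\Rightarrow$ (ii).\enspace
Let $\gamma_1,\gamma_2$ be shortest curves from $A$ to $B$, and fix $t_0\in(0,1)$. We show
that $\gamma_1(t_0)=\gamma_2(t_0)$.

Let $\rho_k$ be the geodesic from $A+I/k$ to $B+I/k$, with attached family $K^k$. Integrating
\eqref{F-2.4} gives $-2n/(1-t)\le u(t)\le2n/t$. Hence, for $0<a<1/2$,
\begin{equation}\label{F-3.1}
\int_a^{1-a}\!\!\int\|K^k_x(t)\|_2^2\,dm(x)\,dt=2\bigl(u(a)-u(1-a)\bigr)\le{8n\over a}.
\end{equation}

For $j=1,2$ let $\sigma_{j,k}$ be the broken geodesic that passes through $A+I/k$,
$\gamma_j(t_0)+I/k$ and $B+I/k$ at times $0,t_0,1$. Both $E(\sigma_{j,k})$ and $E(\rho_k)$
tend to $\delta(A,B)^2$. By \eqref{F-2.3},
\begin{equation}\label{F-3.2}
\int_0^1r(\sigma_{j,k},\dot\sigma_{j,k};K^k)\,dt\longrightarrow0.
\end{equation}
The curves $\sigma_{j,k}$ are uniformly bounded by Theorem \ref{T-2.1}\,(b). Their speeds are
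bounded, so they are uniformly Lipschitz in norm. Pass to a subsequence along which
$\sigma_{j,k}\to\sigma_j$ uniformly and, using \eqref{F-3.1}, $K^k\to K$ weakly in
$L^2(dt\times dm)$ over every $[a,1-a]$. Then $\sigma_j$ joins $A$ to $B$ and
$\sigma_j(t_0)=\gamma_j(t_0)$.

Since $J_{\sigma_{j,k},x}^{-1}$ is bounded below uniformly, \eqref{F-3.2} shows that
$\dot\sigma_{j,k}-J_{\sigma_{j,k},x}K_x^k\to0$ in $L^2(dt\times dm)$. Therefore
\begin{equation}\label{F-3.3}
\dot\sigma_j=J_{\sigma_j,x}K_x\qquad\mbox{for almost every $(t,x)$}.
\end{equation}
The triangle inequality and \eqref{F-3.2} also show that
$\int_0^1\Tr\sigma_{j,k}Q(K^k)\,dt\to\delta(A,B)^2$. On $[a,1-a]$ we may replace
$\sigma_{j,k}$ by $\sigma_j$ in the integrand with a vanishing error, by \eqref{F-3.1}. A
bounded positive quadratic form is weakly lower semicontinuous. Letting $k\to\infty$ and
then $a\to0$, we get
\begin{equation}\label{F-3.4}
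\int_0^1\Tr\sigma_jQ(K)\,dt\le\delta(A,B)^2.
\end{equation}

Define $\sigma,D,X$ as in Lemma \ref{L-3.2}; they do not depend on $x$. The lemma applies for
$m$-almost every $x$, so $X$ also satisfies \eqref{F-3.3}. By (i), it applies for some
$x\ne0$. Since $D(0)=D(1)=0$, part (b) shows that $X(t)\to0$ at both ends.

Thus $\eta:=\sigma-X$ is a curve in $\bM_n^+$ from $A$ to $B$ satisfying \eqref{F-3.3}. Apply
Lemma \ref{L-1.1}\,(b) along $\eta+\eps I$ on $[a,1-a]$, and let $\eps,a\to0$. Together with
\eqref{F-3.4} this gives
$$
\delta(A,B)^2\le\int_0^1\Tr\eta\,Q(K)\,dt\le\delta(A,B)^2-\int_0^1\Tr XQ(K)\,dt.
$$
Hence $\<K_x,J_{X,x}K_x\>=0$ almost everywhere. As $J_{X,x}\ge0$, it follows that
$\dot X=J_{X,x}K_x=0$. So $X=0$ and $D=0$. In particular, $\gamma_1(t_0)=\gamma_2(t_0)$.

\medskip
(ii) $\Rightarrow$ (iii) follows from Section 1.4.

\medskip
(iii) $\Rightarrow$ (i).\enspace
For the Bures metric, \eqref{F-1.2} holds on $\bM_n^+$ by continuity. Let $e_1,e_2$ be
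orthonormal, and put $v_\theta(t):=(1-t)e_1+te^{i\theta}e_2$. By \eqref{F-1.2}, each
$v_\theta v_\theta^*$ is a shortest curve from $e_1e_1^*$ to $e_2e_2^*$. The radial
projections of these curves are distinct for $\theta\in[0,2\pi)$, so (iii) fails.\qed

\section{Reversibility of channels}

A channel $\Phi$ is {\it reversible} on $A,B$ if there is a channel $\Psi$ with
$\Psi(\Phi(A))=A$ and $\Psi(\Phi(B))=B$. We assume that $\Phi(I)$ is invertible, so that
$\Phi$ preserves positive definiteness. This can always be arranged by shrinking the output
space. The distances $\delta$ and $d$ do not increase under $\Phi$ \cite{LR}.

\begin{thm}\label{T-4.1}
The following conditions are equivalent:
\begin{itemize}
\item[\rm(i)] $f(s)\not\equiv(1+s)/2$;
\item[\rm(ii)] for every $n$ and all $A,B\in\bP_n$, every channel $\Phi$ with
$\delta(\Phi(A),\Phi(B))=\delta(A,B)$ is reversible on $A,B$;
\item[\rm(iii)] for every $n$ and all $A,B\in\cD_n$, every channel $\Phi$ with
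$d(\Phi(A),\Phi(B))=d(A,B)$ is reversible on $A,B$.
\end{itemize}
\end{thm}

We prepare two lemmas on a single geodesic. Assume (i). Let $\Sigma$ be the support of $m$,
with the point $0$ removed if $m(\{0\})=0$. Then $m(\Sigma)=1$, and we can fix
$x_0\in\Sigma\setminus\{0\}$.

Let $\rho$ be a geodesic in $\bP_n$ and let $K_x=S_x+iT_x$ be as in \eqref{F-2.1}. Define
$G_x,N_x$ by \eqref{F-1.3}, and put
$$
M_x:=N_x/x\quad(x\ne0),\qquad M_0:=M_{x_0}+2(G_0-G_{x_0}).
$$
Note that $T_0=0$. A direct computation gives, for every $x$,
\begin{equation}\label{F-4.1}
\begin{gathered}
S_x=\Re M_x=G_x+G_x^*,\qquad 2G_x=(1-x^2)S_x+x^2M_x,\\
Q_x(K_x)=(1-x^2)S_x^2+x^2M_x^*M_x.
\end{gathered}
\end{equation}

Call a smooth family of subspaces $L(t)\subset\bC^n$, with orthogonal projections $\Pi(t)$,
{\it parallel} if for all $x\in\Sigma$ and all $t$
\begin{equation}\label{F-4.2}
(I-\Pi)M_x\Pi=0,\qquad(I-\Pi)(\dot\Pi-G_x)\Pi=0.
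\end{equation}
The second condition says that solutions of $\dot v=G_xv$ starting in $L$ stay in $L$. When
$0\in\Sigma$, the first condition for $x=0$ follows from the others.

\begin{lemma}\label{L-4.2}
Let $L$ be parallel. Then
\begin{itemize}
\item[\rm(a)] $\rho L^\perp$ is parallel;
\item[\rm(b)] $L$ is constant and reduces $K_x(t)$ for all $x\in\Sigma$ and all $t$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By \eqref{F-1.4} we have $\dot\rho=G_x\rho+\rho G_x^*$, and $M_x\rho=\rho M_x^*$ for
$x\ne0$. The second relation shows that $\rho L^\perp$ is invariant under $M_x$ for $x\ne0$.
Solutions of $\dot w=-G_x^*w$ starting in $L^\perp$ stay in $L^\perp$, and by the first
relation $v=\rho w$ then solves $\dot v=G_xv$. This proves (a).

(b) The main step is to show that if $L\ne\bC^n$, then there is a non-zero parallel family
$F$ orthogonal to $L$.

Since $\rho>0$, the subspaces $L$ and $\rho L^\perp$ are complementary. Let $Z(t)$ be the
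idempotent with kernel $L$ and range $\rho L^\perp$. By (a), for $x\in\Sigma$,
$$
ZM_x=M_xZ,\qquad\dot Z=G_xZ-ZG_x.
$$
Put
$$
c:=\|Z(0)\|^2>0,\qquad R:=cI-Z^*Z,\qquad\Lambda(Y):=cY-Z^*YZ.
$$
If $W$ commutes with $Z$, then $\Lambda(W)=RW$ and $\Lambda(W^*)=W^*R$. Fix $x\in\Sigma$ and
omit the subscript. Then
\begin{equation}\label{F-4.3}
\Lambda(S)=\tfrac12(RM+M^*R).
\end{equation}
Differentiating $Z^*Z$, we obtain
\begin{equation}\label{F-4.4}
\dot R=\Lambda(S)-G^*R-RG=(\tfrac12M-G)^*R+R(\tfrac12M-G).
\end{equation}
So $R(t)$ is congruent to $R(0)$. It follows that $R(t)\ge0$, that $\|Z(t)\|^2=c$, and that
$F(t):=\ker R(t)$ is a smooth non-zero family preserved by the flow of
$\dot v=(G-\frac12M)v$. Also $F\perp L$, since $F$ lies in the range of $Z^*$. To prove that
$F$ is parallel, it therefore suffices to show that $M_xF\subset F$ for all $x\in\Sigma$.

Fix $t$ and $v\in F(t)$. Put $w:=Zv$, so that $Z^*w=cv$, and define
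$$
\ell(Y):=\<v,\Lambda(Y)v\>=c\<v,Yv\>-\<w,Yw\>.
$$
Since $Rv=0$, we have $\ell(M^2)=\ell(M^{*2})=0$. Moreover,
\begin{equation}\label{F-4.5}
\ell(M^*M)=\<Mv,RMv\>\ge0,\qquad\ell(MM^*)=c\|M^*v\|^2-\|M^*w\|^2\le0.
\end{equation}
The second inequality holds because $cM^*v=Z^*M^*w$ and $\|Z^*\|^2=c$.

Now differentiate \eqref{F-4.3} in $t$ and evaluate the resulting quadratic forms at the
fixed vector $v$. By \eqref{F-4.4}, the right-hand side gives
$$
\Re\<\dot Rv,Mv\>=\tfrac12\ell(M^*M)-\Re\<RMv,Gv\>.
$$
The left-hand side gives $\ell(\dot S)-2\,\Re\<Sw,\dot Zv\>$. Using $\dot Zv=Gw-ZGv$ and
$Z^*Sw=cSv-\frac12RMv$, we find
$$
\<Sw,\dot Zv\>=-\ell(SG)+\tfrac12\<RMv,Gv\>.
$$
Hence $\ell(\dot S)=\frac12\ell(M^*M)-\ell(SG+G^*S)$. Inserting \eqref{F-4.1}, we arrive at
\begin{align*}
\ell\bigl(2\dot S_x+Q_x(K_x)\bigr)&=\ell(M_x^*M_x)-(1-x^2)\,\ell(S_x^2)\\
&={3+x^2\over4}\,\ell(M_x^*M_x)-{1-x^2\over4}\,\ell(M_xM_x^*)\\
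&\ge{3\over4}\<M_xv,RM_xv\>,
\end{align*}
where the last step uses \eqref{F-4.5}. By the geodesic equation \eqref{F-2.2}, the integral
of the left-hand side against $m$ is zero. So $M_xv\in F$ for almost every $x$. Since $M_x$
is continuous in $x\ne0$, this holds for all $x\in\Sigma$. Thus $F$ is parallel.

Repeating the step with $L\oplus F$ in place of $L$, we express $L^\perp$ as an orthogonal
sum of parallel families. Hence $L(t)$ reduces $M_x(t)$. It then reduces $S_x$ and $G_x$ by
\eqref{F-4.1}, and also $K_x=S_x+x(M_x-S_x)$. Finally, \eqref{F-4.2} gives
$(I-\Pi)\dot\Pi\Pi=0$, so $\dot\Pi=0$.
\end{proof}

\begin{lemma}\label{L-4.3}
Let $\cB$ be the unital algebra generated by the matrices $K_x(t)$ with
$x\in\Sigma\setminus\{-1\}$ and $t\in[0,1]$. Then $\cB$ is a $*$-algebra. It contains
$G_x(t)$ for $x\in\Sigma$, and $\rho(t)^{-1}\cB\rho(t)=\cB$ for every $t$.
\end{lemma}

\begin{proof}
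If $x\in\Sigma$ and $|x|<1$, then $K_x^*=K_{-x}\in\cB$. Also $M_{\pm1}=2G_{\pm1}=K_1$. So
$\cB$ contains $G_x$ and $M_x$ for all $x\in\Sigma$. Every invariant subspace of $\cB$ is
therefore a constant parallel family, and it reduces $\cB$ by Lemma \ref{L-4.2}\,(b).

It follows that $\bC^n$ is a semisimple $\cB$-module. Hence $\cB=\cB''$, and the commutant
$\cB'$ is spanned by its idempotents. The range and kernel of such an idempotent reduce
$\cB$, so the idempotent commutes with $\cB^*$. Thus $\cB^*\subset\cB''=\cB$.

If $L$ is invariant under $\cB$, then so is $L^\perp$. By Lemma \ref{L-4.2}, applied to
$L^\perp$ and then to $\rho L$, so is $\rho(t)L$. Hence each element of
$\rho(t)^{-1}\cB\rho(t)$ leaves all invariant subspaces of $\cB$ invariant. It therefore
commutes with all projections in $\cB'$ and belongs to $\cB$.
\end{proof}

\noindent{\it Proof of Theorem \ref{T-4.1}.}\enspace
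(i) $\Rightarrow$ (ii).\enspace
Let $\rho$ be the geodesic from $A$ to $B$, and put $\tilde\rho:=\Phi(\rho)$. Mark the
objects attached to $\tilde\rho$ with a tilde. Lemma \ref{L-1.1}\,(a), applied to the family
$\Phi^*(\tilde K_x)$, gives
\begin{align}
g_\rho(\dot\rho)-g_{\tilde\rho}(\dot{\tilde\rho})
&=\int\Tr\rho\bigl[\Phi^*(Q_x(\tilde K_x))-Q_x(\Phi^*(\tilde K_x))\bigr]\,dm(x)\nonumber\\
&\quad+r(\rho,\dot\rho;\Phi^*(\tilde K)).\label{F-4.6}
\end{align}
Both terms are non-negative, the first by the Schwarz inequality for the unital completely
positive map $\Phi^*$. Thus
$$
\delta(\Phi(A),\Phi(B))^2\le E(\tilde\rho)\le E(\rho)=\delta(A,B)^2.
$$
By assumption, equality holds throughout. So $\tilde\rho$ is a geodesic, and both terms in
\eqref{F-4.6} vanish. By continuity, for all $t$ and all $x\in\Sigma\setminus\{-1\}$,
$$
\Phi^*(\tilde K_x)=K_x,\qquad\Phi^*(\tilde K_x^*\tilde K_x)=K_x^*K_x.
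$$
By Choi's theorem on equality in the Schwarz inequality \cite{Ch}, this implies
$\Phi^*(Y\tilde K_x)=\Phi^*(Y)K_x$ for every $Y$.

Apply Lemma \ref{L-4.3} to both geodesics. Then $\Phi^*$ restricts to a unital
$*$-homomorphism $\pi$ from $\tilde\cB$ onto $\cB$. It is injective, because
$\Tr A\,\pi(b)^*\pi(b)=\Tr\Phi(A)\,b^*b$ and $\Phi(A)>0$.

The algebra $\cB$ is invariant under the positive operator $L_A^{-1}R_A$, hence under
$Y\mapsto A^{is}YA^{-is}$ for all real $s$. By Takesaki's theorem \cite{Ta}, there is a
conditional expectation $\mathcal E:\bM_n\to\cB$ with $\Tr A\,\mathcal E(Y)=\Tr AY$ for all
$Y$. Since $\dot\rho=G_{x_0}\rho+\rho G_{x_0}^*$ and $G_{x_0}(t)\in\cB$, we have $B=bAb^*$ for
some $b\in\cB$. Therefore
$$
\Tr B\,\mathcal E(Y)=\Tr A\,\mathcal E(b^*Yb)=\Tr BY.
$$
Let $\Psi$ be the channel with $\Psi^*=\pi^{-1}\circ\mathcal E$. Then
$\Phi^*\circ\Psi^*=\mathcal E$, so $\Psi\circ\Phi$ fixes $A$ and $B$.

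\medskip
(ii) $\Rightarrow$ (iii) follows from \eqref{F-1.5}.

\medskip
(iii) $\Rightarrow$ (i).\enspace
Take non-commuting $A,B\in\cD_2$. By \cite{FC}, the pinching $\Phi$ in a suitable orthonormal
basis preserves $\Tr(A^{1/2}BA^{1/2})^{1/2}$, and hence the Bures distance. If $\Phi$ were
reversible on $A,B$, these states could be broadcast. This is impossible for non-commuting
states \cite{BCFJS}.\qed

\bigskip
The geodesic equation is essential in Theorem \ref{T-4.1}. Preservation of the metric along
an arbitrary curve is not enough, as Matsumoto's reverse test \cite{Ma} shows.

\begin{example}
Let $A,B\in\cD_n$ be non-commuting. Write $A^{-1/2}BA^{-1/2}=\sum_ib_ie_ie_i^*$ with
orthonormal $e_i$, and put $a_i:=\<e_i,Ae_i\>$. The channel
$$
\Phi(Y):=\sum_i{Y_{ii}\over a_i}\,A^{1/2}e_ie_i^*A^{1/2}
$$
maps the line segment from $\mathrm{diag}(a_i)$ to $\mathrm{diag}(a_ib_i)$ onto the line
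segment from $A$ to $B$. Along both segments the RLD metric equals
$\sum_ia_i(b_i-1)^2/(1-t+tb_i)$. Yet $\Phi$ is not reversible on the two diagonal states,
again by \cite{BCFJS}. So $\Phi$ preserves the metric along the whole segment, while by
Theorem \ref{T-4.1} it strictly decreases the RLD distance of the end points.
\end{example}

\end{document}
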